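\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\RQ}{R_{\bQ}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
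\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Induction exponents and the Burnside quotient Green ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Hambleton--Taylor--Williams comparison between a Green ring and its Burnside quotient to all Mackey functors, families and induction exponents, with the best possible constant. We show that Artin's induction formula holds unchanged in the integral Swan ring. Hence the square in Swan's bound $d^2$ can be removed for cyclic induction. For general families we show that $d^2$ is attained, for every $d$ not divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction}

An induction theorem for a finite group $G$ says that a fixed multiple of every element of a Mackey functor is induced from a given family of subgroups. The multiple is $1$ in Brauer's theorem and $|G|$ in Artin's. Swan \cite{swan1} and Lam \cite{lam2} carried both kinds of theorem over to $K$-theory, and Dress \cite{dress2}, \cite{dress3} supplied a general framework.

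Hambleton, Taylor and Williams \cite{htw} attach to a Mackey functor $\cM$ its Burnside quotient Green ring $\cA_\cM$, which acts on every sub-quotient of $\cM$. Their main result \cite[Theorem A]{htw} (see also \cite[Theorem 1.6]{h}) is that a Green ring $\cG$ and $\cA_\cG$ have the same Dress generating sets. This concerns the multiple $1$ and, at each prime $p$, families closed under extension by $p$-groups.

In Section \ref{two} we define the \emph{induction exponent} $e_X(\cM)$ for any finite $G$-set $X$. We also define a divisor $n_X$ of $|G|$, the denominator of the Burnside idempotent of $X$. The two exponents $e_X(\cM)$ and $e_X(\cA_\cM)$ are related exactly as follows (see Theorem \ref{compare}).

\begin{thma}
Let $X$ be a non-empty finite $G$-set.
\begin{enumerate}
\item For every Mackey functor $\cM$ we have
$e_X(\cM)\mid e_X(\cA_\cM)\mid n_X\,e_X(\cM)$.
\item Suppose that $X$ has no fixed point. For all positive integers $a$ and $b$ with $b\mid n_X$, there is a commutative Green ring $\cG$ with $e_X(\cG)=a$ and $e_X(\cA_\cG)=ab$.
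\end{enumerate}
\end{thma}

The theorem of \cite{htw} is the case in which $\cM$ is a Green ring and $p$ divides neither $n_X$ nor $e_X(\cM)$ (Corollary \ref{htwcor}). The proof of (i) refines an argument of Dress \cite{dress2}; compare \cite[\S 3]{mnn}.

The Green ring which governs $K$-theory is the Swan ring $SW(G)=G_0(\bZ G)$. Let $\RQ$ be the rational representation ring, and put $d=e_X(\RQ)$. Swan \cite{swan1} proved that
\[ d\mid e_X(SW)\mid d^2 .\]
For the family of cyclic subgroups, $d$ is Lam's Artin exponent $a(G)$ \cite{lam1}, and the resulting bound for $K$-groups is $a(G)^2$ (see \cite{lam2}). We know of no better bound for general $G$ in the literature. Recall that a \emph{Brauer relation} is a virtual $G$-set whose rational permutation representation is zero. In Section \ref{four} we prove (see Theorem \ref{nilp} and Corollary \ref{equal}):

\begin{thmb}
A Brauer relation in which every orbit other than $G/G$ has nilpotent isotropy vanishes in $SW(G)$. If $X$ has abelian isotropy, then
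\[ e_X(\cA_{SW})=e_X(SW)=e_X(\RQ). \]
\end{thmb}

In particular $K_i(RG)$, and each of its sub-quotient Mackey functors, is computed from cyclic subgroups up to the factor $a(G)$, for any ring $R$. This factor is optimal (Example \ref{kth}).

It is natural to hope that every Brauer relation holds in $SW(G)$, or at least that $e_X(SW)=e_X(\RQ)$ for every $X$. Both statements are false, as we show in Sections \ref{five} and \ref{six} (see Theorem \ref{sharp}).

\begin{thmc}
Let $d$ be a positive integer not divisible by $4$. There are a finite metabelian group $G$ and a finite $G$-set $X$ such that
\[ e_X(\RQ)=d \qquad\text{and}\qquad e_X(SW)=d^2. \]
Moreover, $G$ has a Brauer relation whose image in $SW(G)$ has order divisible by $d$.
\end{thmc}

Thus Swan's bound is sharp, and $\cA_{SW}$ contains torsion of arbitrarily large order. We have not decided whether $d^2$ is attained when $4\mid d$.

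Several of our tools have earlier sources. We use the Tornehave--Bouc description of Brauer relations in $p$-groups \cite{bouc}, \cite{bd}. Euler characteristics of projective spaces appear in Symonds' form of Brauer induction \cite{symonds}, and geometric arguments of this kind give rational Swan induction theorems in \cite[\S 7]{cmnn}. Ideal classes were used to study $G_0(\bZ G)$ and its permutation subring by Swan \cite{swan2}, \cite{swan3} and Lenstra \cite{lenstra}. The ring structure of $SW(G)$ for special classes of groups is determined in \cite{swan2}, \cite{obayashi} and \cite{stancl}.

\section{Dress induction}\label{two}

\subsection{The Burnside quotient Green ring}
Our notation follows \cite[\S 2]{htw}. Mackey functors are defined on finite $G$-sets, and $\bullet$ is the one-point $G$-set. The projection $X\times T\to T$ gives maps $\Ind_X$ and $\Res_X$ between $\cM(X\times T)$ and $\cM(T)$.

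The Burnside Green ring $\cA$ acts on every Mackey functor, and we put $A(G)=\cA(\bullet)$. The ring $\cA_\cM(\bullet)$ is the quotient of $A(G)$ by the ideal of elements which act as zero on $\cM(T)$ for all $T$. For a Green ring $\cG$, the Green ring $\cA_\cG$ is the image of $\cA\to\cG$.

\subsection{Idempotents}
An element of $A(G)\otimes\bQ$ is determined by its \emph{marks}, the numbers of $H$-fixed points for $H\le G$. Every conjugation-invariant integer-valued function on subgroups, multiplied by $|G|$, is the mark function of an element of $A(G)$. We also need the following theorem of Dress (see \cite{dress1}, \cite{yoshida}).

\medskip\noindent
\textbf{(D)} A conjugation-invariant function with values in $\{0,1\}$ is the mark function of an element of $A(G)\otimes\bZ_{(p)}$ if and only if it takes the same value on $H$ and $O^p(H)$, for all $H$.
\medskip

For a non-empty finite $G$-set $X$, let $\cF(X)=\{H : X^H\neq\emptyset\}$. Let $\varepsilon_X\in A(G)\otimes\bQ$ have marks $1$ on $\cF(X)$ and $0$ elsewhere. We define $n_X$ to be the least positive integer with $n_X\varepsilon_X\in A(G)$.

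A family $\cF$ is \emph{$hyper_p$-closed} if $O^p(H)\in\cF$ implies $H\in\cF$. By (D), this holds for $\cF(X)$ if and only if $p\nmid n_X$.

\subsection{Induction exponents}
\begin{definition}
The \emph{induction exponent} $e_X(\cM)$ is the non-negative generator of the ideal of integers $m$ such that $m\cM(T)\subseteq \Ind_X\cM(X\times T)$ for all $T$.
\end{definition}

For a Green ring $\cG$, put $I_X(\cG)=\Ind_X\cG(X)$, an ideal of $\cG(\bullet)$. By Frobenius reciprocity, $e_X(\cG)$ is the characteristic of $\cG(\bullet)/I_X(\cG)$. Hence a homomorphism of Green rings $\cG\to\cG'$ gives $e_X(\cG')\mid e_X(\cG)$. The ideal $I_X(\cA)$ is spanned by the $[G/H]$ with $H\in\cF(X)$. Equivalently, it consists of the elements whose marks vanish outside $\cF(X)$.

\begin{lemma}\label{formula}
Let $m=e_X(\cA_\cM)$. There are integers $a_H$ such that, for every sub-quotient $\cN$ of $\cM$ and every $x\in\cN(\bullet)$,
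\[ mx=\sum_{H\in\cF(X)}a_H\Ind_H^G\Res_H^G x .\]
Moreover $e_X(\cN)\mid m$, and multiplication by $m$ is null-homotopic on both Amitsur complexes of $\cN$ with respect to $X$.
\end{lemma}

\begin{proof}
Choose $t\in\cA(X)$ with $\Ind_Xt=m$ in $\cA_\cM(\bullet)$, and write $\Ind_Xt=\sum a_H[G/H]$ in $A(G)$. This element acts as $m$ on $\cM$, hence on $\cN$, which gives the formula. Its action is $x\mapsto\Ind_X(t\cdot\Res_Xx)$, so it factors through the Mackey functor $\cN(X\times -)$. That functor is $X$-projective, so its Amitsur complexes are contractible \cite[\S 1]{dress3}.
\end{proof}

\section{Comparison of exponents}\label{three}

In this section $n=n_X$ and $\varepsilon=\varepsilon_X$.

\begin{theorem}\label{compare}
For every Mackey functor, $e_X(\cM)\mid e_X(\cA_\cM)\mid n\,e_X(\cM)$. If $X^G=\emptyset$, then every pair $(a,ab)$ with $a,b\geq1$ and $b\mid n$ occurs as $(e_X(\cG),e_X(\cA_\cG))$ for a commutative Green ring $\cG$.
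\end{theorem}

\begin{proof}
The first divisibility is contained in Lemma \ref{formula}. Put $e=e_X(\cM)$. The element $n(1-\varepsilon)\in A(G)$ has zero marks on $\cF(X)$, so its restriction to $X\times T$ is zero. By Frobenius reciprocity it annihilates $\Ind_X\cM(X\times T)$, which contains $e\cM(T)$. Therefore $en=e\cdot n\varepsilon$ in $\cA_\cM(\bullet)$. Since $n\varepsilon\in I_X(\cA)$, the second divisibility follows.

For the realization, let $\cB=\cA(X\times-)$ and
\[ \cG=\cA/a\cA\ \times\ \cB/ab\cB .\]
The diagonal $X\to X\times X$ is an element of $\cB(X)$ which induces to $1$, so $e_X(\cB)=1$. The mark at $G$ vanishes on $I_X(\cA)$, so $e_X(\cA/a\cA)=a$. Hence $e_X(\cG)=a$. Also $e_X(\cA_\cG)\mid ab$, because $ab=0$ in $\cG$.

Conversely, suppose that an integer $m$ lies in $I_X(\cA_\cG)$. Then $m=x+ay$ in $A(G)$, with $x\in I_X(\cA)$ and $\Res_Xy=bw$ for some $w\in\cA(X)$. The mark at $G$ shows that $m=am'$ for an integer $m'$. The marks of $m'-y$ vanish outside $\cF(X)$, so $\varepsilon(m'-y)=m'-y$. Writing $n\varepsilon=\Ind_Xt$ with $t\in\cA(X)$, we obtain
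\[ m'n\varepsilon=n(m'-y)+n\varepsilon y=n(m'-y)+b\Ind_X(tw)\in bA(G). \]
Thus $(m'n/b)\varepsilon\in A(G)$. By the definition of $n$ we have $b\mid m'$, and so $ab\mid m$.
\end{proof}

\begin{corollary}\label{htwcor}
If $\cF(X)$ is $hyper_p$-closed, then $e_X(\cM)$ and $e_X(\cA_\cM)$ have the same $p$-adic valuation for every $\cM$. If it is not, then there is a Green ring $\cG$ with $e_X(\cG)=1$ and $e_X(\cA_\cG)=p$. \qed
\end{corollary}

By definition, $X$ is a Dress generating set for $\cG$ when $p\nmid e_{Y_p}(\cG)$ for every prime $p$, where $\cF(Y_p)$ is the $hyper_p$-closure of $\cF(X)$. So the first statement contains \cite[Theorem A]{htw}, and the second shows that the closure cannot be omitted.

\section{Brauer relations in the Swan ring}\label{four}

The group $SW(G)$ can be defined using exact sequences of $\bZ G$-lattices, or of all finitely generated $\bZ G$-modules. We use two standard facts (see \cite{swan1}, \cite{swan2}, \cite{dress2}).

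\medskip\noindent
\textbf{(S1)} The map $SW(G)\to\RQ(G)$ is onto, and its kernel is a finite ideal of square zero.

\smallskip\noindent
\textbf{(S2)} For each prime $p$, restriction to the $p$-hyperelementary subgroups is injective on $SW(G)\otimes\bZ_{(p)}$.
\medskip

Swan's bound follows from (S1). Indeed, there is $y\in I_X(SW)$ with the same image as $d$ in $\RQ(G)$, and $(d-y)^2=0$ gives $d^2\in I_X(SW)$.

\begin{lemma}\label{pgroup}
Every Brauer relation of a $p$-group $P$ vanishes in $SW(P)$.
\end{lemma}

\begin{proof}
By the Tornehave--Bouc theorem (\cite[Cor.~6.16]{bouc}, \cite[\S 5]{bd}), the Brauer relations of $p$-groups are generated, under induction and inflation, by the following.
\begin{enumerate}
\item $P=C_p\times C_p$, with the relation $[P/1]+p[P/P]-\sum_{|U|=p}[P/U]$.
\item $P$ is a Heisenberg group of order $p^3$ with $p$ odd, or a dihedral group of order $2^m\geq8$, with the relation
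\[ [P/I]-[P/IZ]-[P/J]+[P/JZ]. \]
Here $Z$ is the centre, and $I$, $J$ are non-conjugate non-central subgroups of order $p$.
\end{enumerate}
A $\bZ P$-module of $p$-power order has class zero, since its composition factors have class $[\bZ/p]=[\bZ]-[\bZ]$. It therefore suffices to realize these relations by isomorphisms over $\Lambda=\bZ[1/p]P$. Write $\bar U=|U|^{-1}\sum_{u\in U}u$, so that $\Lambda\bar U$ is the permutation module on $P/U$.

Case (1) follows from the decomposition $\Lambda=\Lambda\bar P\oplus\bigoplus_U\Lambda(\bar U-\bar P)$.

In case (2) we need $\Lambda'\bar I\cong\Lambda'\bar J$, where $\Lambda'=\Lambda(1-\bar Z)$. Right multiplication by $\bar J$ is such an isomorphism, provided that $\bar I\bar J\bar I=u\bar I$ and $\bar J\bar I\bar J=u\bar J$ for a central unit $u\in\Lambda'$.

In the Heisenberg group, $I$ and $J$ do not commute. So for $1\neq y\in J$ we have $\bar Iy\bar I=y\,\overline{IZ}$, which is zero in $\Lambda'$. Thus $u=1/p$.

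In the dihedral group, the product $\rho$ of the generators of $I$ and $J$ has order $2^{m-1}$, and $u=(1+\rho)(1+\rho^{-1})/4$. This is a unit, because $1+\rho$ divides $1-\rho^{2^{m-2}}=2$ in $\Lambda'$.
\end{proof}

\begin{theorem}\label{nilp}
Let $m\in\bZ$, and let $Y\in A(G)$ be a combination of orbits with nilpotent isotropy. If $Y=m$ in $\RQ(G)$, then $Y=m$ in $SW(G)$.
\end{theorem}

\begin{proof}
It suffices to prove the equality in $SW(G)\otimes\bZ_{(p)}$ for each prime $p$. The hypothesis passes to subgroups. By (S2) we may therefore assume that $G=C\rtimes P$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$.

For $U\le G$ we have $O^p(U)=U\cap C$. By (D), each $B\le C$ gives an idempotent $f_B\in A(G)\otimes\bZ_{(p)}$ whose mark at $U$ is $1$ exactly when $U\cap C=B$. These idempotents sum to $1$. Every such $U$ is conjugate to $BQ$ for some $Q\le P$. Comparing marks gives
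\begin{equation}\label{fix}
f_BW=f_B\Inf(W^B)\qquad\text{for all }W\in A(G),
\end{equation}
where $W^B\in A(P)$ is the fixed set and $\Inf$ is inflation along $G\to P$.

Fix $B$, and let $K$ be its centralizer in $P$. If $g\in K$, then $B\langle g\rangle$ is cyclic, so the character of $Y^B$ takes the value $m$ at $g$. If $g\in P\smallsetminus K$, then $B\langle g\rangle$ is not nilpotent, so the value is $0$. The multiplicity of the trivial character is therefore $m'=m/[P:K]$, which must be an integer. It follows that $Y^B-m'[P/K]$ is a Brauer relation of $P$. By Lemma \ref{pgroup} and (\ref{fix}),
\begin{equation}\label{step}
f_BY=m'f_B\Inf[P/K]\qquad\text{in }SW(G)\otimes\bZ_{(p)}.
\end{equation}

Write $C=C_1\times C_2$, where $C_1$ is the product of the Sylow subgroups of $C$ which meet $B$ non-trivially. An automorphism of $C_1$ which has $p$-power order and is trivial on $B$ is the identity. So $K$ centralizes $C_1$, and $CK$ has a complex linear character $\lambda$ with kernel $C_2K$. Put $V=\Ind_{CK}^G\lambda$. The restriction of $V$ to $B$ is a sum of $[P:K]$ distinct linear characters. Hence the $B$-fixed set of the projective space $\mathbf P(V)$ is the $P$-set $P/K$.

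Give $\mathbf P(V)$ the structure of a finite $G$-CW complex, and let $W\in A(G)$ be the alternating sum of its $G$-sets of cells. Then $W^B=[P/K]$. The image of $W$ in $SW(G)$ is $\sum(-1)^i[H_i(\mathbf P(V);\bZ)]$. This equals $[P:K]$, because $G$ acts through a connected group and so acts trivially on homology. Now (\ref{fix}) and (\ref{step}) give
\[ f_BY=m'f_BW=m'[P:K]f_B=mf_B \]
in $SW(G)\otimes\bZ_{(p)}$. Summing over $B$ completes the proof.
\end{proof}

\begin{corollary}\label{equal}
If $X$ has nilpotent isotropy, then $e_X(\cA_{SW})=e_X(\cA_{\RQ})$. If $X$ has abelian isotropy, then this number also equals $e_X(SW)$ and $e_X(\RQ)$.
\end{corollary}

\begin{proof}
The theorem gives $e_X(\cA_{SW})\mid e_X(\cA_{\RQ})$, and the map $\cA_{SW}\to\cA_{\RQ}$ gives the reverse divisibility. The rational representation ring of an abelian group is spanned by permutation modules. So in the abelian case $e_X(\cA_{\RQ})=e_X(\RQ)$. Finally, $e_X(\RQ)\mid e_X(SW)\mid e_X(\cA_{SW})$.
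\end{proof}

\begin{example}[$K$-theory]\label{kth}
Let $\cM$ be a Green module over $\cA_{SW}$, and let $\cF(X)$ be the family of cyclic subgroups. Then $e_X(\cA_\cM)$ divides $a(G)$. By Lemma \ref{formula}, $a(G)$ annihilates the kernel of restriction to cyclic subgroups, the cokernel of induction from them, and all the homology of the Amitsur complexes. The same holds for each sub-quotient of $\cM$.

This applies to $H\mapsto K_i(R\Gamma_H)$, where $R$ is any ring, $\Gamma\to G$ is an epimorphism of groups, and $\Gamma_H$ is the pre-image of $H$ (see \cite{bl}, \cite[\S 5]{htw}). The case $K_0(\bQ G)=\RQ(G)$ shows that $a(G)$ cannot be lowered.
\end{example}

\begin{remark}
The proof of \cite[Theorem B]{htw} asserts that every additive functor on the category $RG$-Morita gives a module over $\cA_{SW}$. If bisets are identified only when their bimodules are isomorphic, this has to be added as a hypothesis, as we did in Example \ref{kth}.

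To see this, take $R=\bZ$ and $G=A_4$, and assign to $H$ the Grothendieck group of $\mathbf F_2H$-modules under direct sum. Let $M(V)$ be the Brauer quotient of $M$ at the Sylow $2$-subgroup $V$. The additive function $3\dim M(V)^{G/V}-\dim M(V)$ vanishes on modules induced from proper subgroups, but not on $\mathbf F_2$. So this functor is not generated by hyperelementary subgroups.
\end{remark}

\section{Kummer classes in cyclotomic rings}\label{five}

This section contains the number theory needed for Theorem C. Let $q=p^k>1$ be a prime power which is odd or equal to $2$. We write $\mu_m$ for the group of $m$-th roots of unity.

Suppose that we are given distinct primes $\ell,r\neq p$, a subgroup $H$ of $\Delta=(\bZ/n)^\times$ where $n=\ell r$, and a character $c\colon H\to\mu_q$. Put
\[ S=\bZ[1/np,\mu_n],\qquad S'=S[\mu_q],\qquad \cO=(S')^H. \]
Here $\Delta$ acts on $\mu_n$ in the usual way and fixes $\mu_q$. For $a$ prime to $p$, let $\sigma_a$ fix $\mu_n$ and raise $\mu_q$ to the $a$-th power. The extension $S'/\cO$ is an unramified Galois extension of Dedekind domains. By Galois descent,
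\[ L=\{x\in S' : hx=c(h)x\text{ for all }h\in H\} \]
is an invertible $\cO$-module. If $0\neq\alpha\in L$, then $\alpha S'=\fb S'$ for an ideal $\fb$ of $\cO$, and $[L]=[\fb]^{-1}$.

\begin{proposition}\label{arith}
One can choose $\ell,r,H,c$ and a homomorphism $\beta\colon\Pic\cO\to\mu_q$ so that $\beta(\sigma_ax)=\beta(x)^a$ for all $a$ and $x$, and $\beta(L)$ generates $\mu_q$.
\end{proposition}

\begin{proof}[Proof for $q$ odd]
Put $E=\bQ(\mu_q)$. We use the $q$-th power residue symbol and the Hilbert symbol \cite[V.3, VI.8]{neukirch}. The latter is normalized by $(x,y)_v=\leg{x}{v}^{v(y)}$ when $v\nmid p$ and $x$ is a unit at $v$.

For a non-trivial character $\psi\colon(\bZ/\ell)^\times\to\mu_q$, let $\tau(\psi)=\sum_x\psi(x)^{-1}\zeta_\ell^x$ be the Gauss sum. It is a unit away from $\ell$, and $\gamma\tau(\psi)=\psi(\gamma)\tau(\psi)$ for $\gamma\in(\bZ/\ell)^\times$. The same notation is used for the prime $r$.

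\smallskip\noindent
\emph{Step 1: the prime $\ell$.} Choose a prime $\ell\equiv1\pmod{q^2}$ and a character $\chi_\ell$ of $(\bZ/\ell)^\times$ of order $q^2$. Put $\psi=\chi_\ell^q$ and
\[ \theta=\tau(\psi)/\tau(\psi^{-1}),\qquad \Sigma=\sum_a a\sigma_a^{-1},\qquad u=\theta^\Sigma\in E(\mu_\ell). \]
Here and below, $a$ runs over the integers $0<a<q$ prime to $p$. We claim that $u$ is not a $p$-th power in $E'=\bQ(\mu_{q^2\ell})$.

Suppose that $u=y^p$ with $y\in E'$. Let $\gamma$ generate $\Gal(E'/\bQ(\mu_{q^2}))$, so that $\xi=\theta^{\gamma-1}=\psi(\gamma)^2$ generates $\mu_q$. Put $b=1+p$, and let $\sigma\in\Gal(E'/\bQ(\mu_\ell))$ raise $\mu_{q^2}$ to the $b$-th power. In $\bZ[\Gal(E/\bQ)]$ we have
\[ (b-\sigma_b)\Sigma=q\Sigma',\qquad\text{where }\ \Sigma'=\sum_a\lfloor ab/q\rfloor\,\sigma_a^{-1}. \]
Hence $y^{b-\sigma}\in\mu_p\cdot\theta^{(q/p)\Sigma'}$.

Now apply $\gamma-1$. The element $y^{\gamma-1}$ is a $p$-th root of $\xi^\Sigma$, so it lies in $\mu_{q^2}$ and is killed by $b-\sigma$. We conclude that $\xi^{(q/p)\Sigma'}=1$, that is,
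\[ s:=\sum_a\lfloor ab/q\rfloor\,a^{-1}\equiv0\pmod p. \]
On the other hand, write $ab=a'+q\lfloor ab/q\rfloor$. The $a'$ are a permutation of the $a$, and $a'\equiv a\pmod p$. Multiplying over all $a$ gives Lerch's congruence $b^{\varphi(q)}\equiv1+qs\pmod{pq}$. Since $p$ is odd, $(1+p)^{\varphi(q)}-1$ has $p$-adic valuation exactly $k$. So $p\nmid s$, a contradiction.

\smallskip\noindent
\emph{Step 2: the prime $r$.} By the claim and Chebotarev's theorem, there are a prime $r\equiv1\pmod{q^2\ell}$ and a prime $w_0$ of $E(\mu_\ell)$ above $r$ such that $u$ is not a $p$-th power modulo $w_0$. Then $\leg{u}{w_0}$ generates $\mu_q$.

Let $g$ generate the subgroup $(\bZ/r)^\times$ of $\Delta$, and let $\chi_r$ be a character of $(\bZ/r)^\times$ of order $q^2$. We consider two sets of data:
\[ \chi_\pm=\chi_\ell^{\pm1}\chi_r,\qquad H_\pm=\ker\chi_\pm^q,\qquad c_\pm=\chi_\pm|_{H_\pm}. \]
The field $F_\pm=E(\mu_n)^{H_\pm}$ is cyclic of degree $q$ over $E$, with group generated by $g$.

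At a prime above $r$, the completion of $E(\mu_\ell)$ is $\bQ_r$. That of $E(\mu_n)$ is $\bQ_r(\mu_r)=\bQ_r(\sqrt[r-1]{-r})$, with Galois group $\langle g\rangle$. The completion of $F_\pm$ is the subfield of degree $q$, namely $\bQ_r(\sqrt[q]{r})$. Moreover $r$ is a $q$-th power in $\bQ_\ell$ and in $\bQ_p$, since $r\equiv1\pmod{q^2\ell}$.

It follows that $F_\pm(\sqrt[q]{r})/F_\pm$ is unramified, and that the primes dividing $np$ split completely in it. By Artin reciprocity, $\beta_\pm(\fb)=\leg{r}{\fb}$ defines a homomorphism $\Pic\cO_\pm\to\mu_q$. It has the required equivariance because $r\in\bQ$.

\smallskip\noindent
\emph{Step 3: the value on $L$.} Choose $0\neq\alpha_\pm\in L_\pm$, with associated ideal $\fb_\pm$. Put $\nu(\alpha)=\prod_{i=0}^{q-1}g^i\alpha$. The element $\nu(\alpha_\pm)$ is fixed by $H_\pm$, and $g$ multiplies it by $\chi_\pm(g)^q$. So it transforms under $\Delta$ by the character $\chi_\pm^q$, and
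\[ x_\pm=\frac{\nu(\alpha_\pm)}{\tau(\psi^{\pm1})\,\tau(\chi_r^q)}\in E^\times. \]
Away from $np$, this element generates the norm of $\fb_\pm$ from $F_\pm$ to $E$. The symbols $(r,x_\pm)_v$ are trivial for $v\mid \ell p$ and at infinity. Hence the product formula in $E$ gives
\[ \beta_\pm(L_\pm)=\prod_{v\nmid np}(r,x_\pm)_v^{-1}=\prod_{v\mid r}(r,x_\pm)_v . \]

The primes $\sigma_aw_0$ lie one above each prime $v\mid r$ of $E$. The quotient $\rho=\alpha_+/\alpha_-$ is fixed by $g^q$. So in the completion at $\sigma_aw_0$, the element $\nu(\rho)$ is a norm from $\bQ_r(\sqrt[q]{r})$, and pairs trivially with $r$. Since $x_+/x_-=\nu(\rho)\theta^{-1}$, we obtain
\[ \frac{\beta_+(L_+)}{\beta_-(L_-)}=\prod_a\leg{\theta}{\sigma_aw_0}=\prod_a\leg{\sigma_a^{-1}\theta}{w_0}^{a}=\leg{u}{w_0}. \]
This generates the cyclic $p$-group $\mu_q$. Therefore at least one of the two elements $\beta_\pm(L_\pm)$ generates it.
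\end{proof}

\begin{proof}[Proof for $q=2$]
We use the classical fact that a cyclic quartic field need not be free over its quadratic subfield. Take $\ell=5$ and $r=41$. Let $\chi$ be a product of quartic characters modulo $5$ and $41$, and put $H=\ker\chi^2$ and $c=\chi|_H$. Then $\cO=\cO_F[1/410]$, where $F=\bQ(\sqrt{205})$.

The extension $F(\sqrt5)=F(\sqrt{41})$ of $F$ is unramified. The primes above $2$, $5$ and $41$ split in it, because $41\equiv1\pmod{40}$ and $5\equiv13^2\pmod{41}$. So $\beta=\leg{5}{\cdot}$ is defined on $\Pic\cO$.

The character $\chi$ cuts out a cyclic quartic field $F(\sqrt\delta)$. Thus $N_{F/\bQ}\delta\in205\,\bQ^{\times2}$, and $[L]=[\fb]^{-1}$ where $\fb^2=\delta\cO$. The element $\delta_0=\sqrt{205}\,(14+\sqrt{205})$ has norm $205\cdot9$. By Hilbert's Theorem 90 we may take $\delta=m\delta_0$, with $m$ a square-free integer.

Now $\delta_0\cO=\mathfrak p^2$ for a prime $\mathfrak p$ of norm $3$. So $m\cO$ is the square of an ideal, which forces $m\mid410$. Hence $\fb=\mathfrak p$ and $\beta(L)=\leg53=-1$.
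\end{proof}

\section{Sharpness of Swan's bound}\label{six}

Fix $q$ as in Section \ref{five}, and data as in Proposition \ref{arith}. Let $z$ have order $p$, and put
\[ K=\mu_q\times\langle z\rangle,\qquad P=H\times K,\qquad G=\mu_n\rtimes P. \]
The group $P$ acts on $\mu_n$ and on $S$ through $H$. To each cyclic subgroup $Z\le K$ we assign a subgroup $Q_Z\le P$. If $Z\neq\langle z\rangle$, then $z\notin Z$, and we put $Q_Z=H\times Z$. For the remaining subgroup we put
\[ Q_{\langle z\rangle}=\widetilde H\times\langle z\rangle,\qquad \widetilde H=\{(h,c(h)) : h\in H\}\le H\times\mu_q . \]
In every case $KQ_Z=P$ and $K\cap Q_Z=Z$. Finally, let
\[ X=G/\mu_\ell P\ \sqcup\ G/\mu_rP\ \sqcup\ \bigsqcup_Z G/\mu_nQ_Z . \]

\begin{lemma}\label{upper}
We have $e_X(\cA_{\RQ})\mid q$.
\end{lemma}

\begin{proof}
Put $K_j=\mu_{p^j}\times\langle z\rangle$, and let $j\geq1$. Inflate the relation of $C_p\times C_p$ to $K_j$. This expresses $p\in\RQ(K_j)$ in terms of $[K_j/K_{j-1}]$ and orbits with cyclic isotropy. By induction on $j$, there are integers $a_Z$ with $q=\sum a_Z[K/Z]$ in $\RQ(K)$, the sum being over cyclic subgroups. Put $Y=\sum a_Z[P/Q_Z]$. Then the character of $\Inf(q-Y)$ vanishes on $\mu_nK$.

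The group $G$ acts on $G/\mu_\ell P\cong\bZ/r$ by affine maps. An element whose component in $H$ is non-trivial modulo $r$ has exactly one fixed point. The same holds with $\ell$ and $r$ interchanged. So the character of
\[ \Omega=([G/\mu_\ell P]-1)([G/\mu_rP]-1) \]
vanishes outside $\mu_nK$. Therefore $\Omega\cdot\Inf(q-Y)$ is a Brauer relation, and it is congruent to $q$ modulo $I_X(\cA)$.
\end{proof}

For the lower bound we construct a homomorphism $SW(G)/I_X(SW)\to\bZ/q^2$, in two stages. For $Q\le P$, let $\cK(Q)$ be the Grothendieck group, with respect to exact sequences, of finitely generated projective $S$-modules with a semilinear $Q$-action.

\begin{lemma}\label{psi}
There is an additive map $\Psi\colon SW(G)\to\cK(P)$ such that $\Psi(1)=[S]$ and $\Psi(I_X(SW))\subseteq\sum_Z\Ind_{Q_Z}^P\cK(Q_Z)$.
\end{lemma}

\begin{proof}
Let $M$ be a $\bZ G$-lattice and $j\in\bZ/n$. Let $M_j\subseteq S\otimes M$ be the submodule on which each $x\in\mu_n\le G$ acts as the scalar $x^j\in S$. It is a direct summand, and it depends exactly on $M$, because $n$ is a unit in $S$. It is stable under the diagonal action of $P$, because conjugation on $\mu_n\le G$ agrees with the Galois action on $\mu_n\subset S$. Define
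\[ \Psi(M)=[M_0]-[M_\ell]-[M_r]+[M_{\ell+r}]. \]
Clearly $\Psi(\bZ)=[S]$.

Suppose that $M$ is induced from a lattice $N$ for $\mu_\ell P$. The idempotent of $S[\mu_n]$ which cuts out $M_j$ is $P$-invariant. It maps the corresponding $\mu_\ell$-eigenspace of $S\otimes N$ isomorphically onto $M_j$. So $[M_j]$ depends only on $j$ modulo $\ell$, and $\Psi(M)=0$. The same argument applies to $\mu_rP$.

Finally, if $M$ is induced from a lattice $N$ for $\mu_nQ$, then $M_j=\Ind_Q^PN_j$.
\end{proof}

\begin{lemma}\label{phi}
There is an additive map $\Phi\colon\cK(P)\to\bZ/q^2$ such that $\Phi([S])=1$ and $\Phi\circ\Ind_{Q_Z}^P=0$ for every cyclic $Z\le K$.
\end{lemma}

\begin{proof}
Identify the target of $\beta$ with $\bZ/q$, in such a way that $(p-1)\beta(L)=1$. Let $M$ be a semilinear $P$-module and $\kappa\colon K\to\mu_q$ a character. Let $M[\kappa]$ be the $\kappa$-eigenspace of $K$ in $(S'\otimes_SM)^H$. By Galois descent this is a projective $\cO$-module which depends exactly on $M$. Put
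\[ \beta_\kappa(M)=\beta(\det M[\kappa]). \]
Since $\sigma_a$ maps $M[\kappa]$ semilinearly onto $M[\kappa^a]$, we have $\beta_{\kappa^a}=a\beta_\kappa$.

The trace $\tr(z|M)$ lies in $\bZ[\mu_p]\cap\bQ(\mu_n)=\bZ$. We shall define a combination $D$ of the $\beta_\kappa$ such that $D(S)=0$ and, for $M=\Ind_{Q_Z}^PN$,
\begin{equation}\label{D}
D(M)=\begin{cases}0&\text{if }Z\neq\langle z\rangle,\\ \tr(z|N)\bmod q&\text{if }Z=\langle z\rangle.\end{cases}
\end{equation}
In these two cases $\tr(z|M)$ equals $0$ and $q\tr(z|N)$ respectively. So $\Phi(M)=\tr(z|M)-qD(M)$ will have the required properties. The condition $D(S)=0$ is automatic, since $S[\kappa]$ is $\cO$ or $0$.

We first describe $M[\kappa]$ for induced $M$. If $Z\neq\langle z\rangle$, then $M[\kappa]\cong N[\kappa|_Z]$, defined in the same way for $H\times Z$.

If $Z=\langle z\rangle$, then $P=Q_Z\times\mu_q$. For $\eta\in\mu_p$, let $N[\eta]$ be the $\eta$-eigenspace of $z$ in $(S'\otimes_SN)^{\widetilde H}$. Suppose that $\kappa$ is the $j$-th power map on $\mu_q$. The $\kappa$-eigenspace of $S'\otimes_SM$ is then isomorphic to $S'\otimes_\cO N[\kappa(z)]$. An element of it is fixed by $h\in H$ exactly when $(h,c(h))$ multiplies it by $c(h)^j$. Hence
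\begin{equation}\label{twist}
M[\kappa]\cong L^{\otimes j}\otimes_\cO N[\kappa(z)].
\end{equation}

\smallskip\noindent
\emph{The case $q=2$.} Put $D=\sum_\kappa\beta_\kappa$, summed over all four characters. If $Z\neq\langle z\rangle$, each character of $Z$ has an even number of extensions to $K$, so $D(M)=0$. If $Z=\langle z\rangle$, then (\ref{twist}) gives $D(M)=\operatorname{rank}N\equiv\tr(z|N)\pmod2$.

\smallskip\noindent
\emph{The case $q$ odd.} Fix a generator $\zeta$ of $\mu_p$. For $0\le i<p$, let $\kappa_i$ be the character which is the identity on $\mu_q$ and sends $z$ to $\zeta^i$. Put
\[ D=p\beta_{\kappa_0}-\sum_{i=0}^{p-1}\beta_{\kappa_i}. \]
Call a function $f$ from a subgroup of $\mu_q$ to $\bZ/q$ \emph{homogeneous} if $f(t^a)=af(t)$ whenever $p\nmid a$. For such $f$, and for $t$ and $\eta$ in its domain with $\eta^p=1$, we claim that
\begin{equation}\label{avg}
\sum_{i=0}^{p-1}f(t\eta^i)=pf(t).
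\end{equation}
Since $p\mid\binom p2$, it is enough to show that $f(t\eta^i)=f(t)+i\delta$ for some $\delta$ with $p\delta=0$. If $t^p=1$, this holds because $f$ is a homomorphism on the elements of order dividing $p$. If $t$ has order $p^j$ with $j\geq2$, write $\eta=t^{sp^{j-1}}$ and take $\delta=sp^{j-1}f(t)$. Here $p^jf(t)=0$, because $t^{1+p^j}=t$. This proves (\ref{avg}).

Suppose that $Z\neq\langle z\rangle$ is generated by $y=(t,z^s)$. For a character $\lambda$ of $Z$, the element $\beta(\det N[\lambda])$ is a homogeneous function $f$ of $\lambda(y)$. We have $\beta_{\kappa_i}(M)=f(t\zeta^{si})$, so $D(M)=0$ by (\ref{avg}).

Suppose that $Z=\langle z\rangle$. Let $m_0$ be the rank of $N[1]$, and let $m_1$ be the common rank of the conjugate modules $N[\eta]$ with $\eta\neq1$. Then $\tr(z|N)=m_0-m_1$. By (\ref{twist}),
\[ \beta_{\kappa_i}(M)=\beta(L)\operatorname{rank}N[\zeta^i]+\beta(\det N[\zeta^i]). \]
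The last term is a homogeneous function of $\zeta^i$, so it contributes nothing to $D(M)$. Therefore
\[ D(M)=\bigl(pm_0-m_0-(p-1)m_1\bigr)\beta(L)=m_0-m_1, \]
which proves (\ref{D}).
\end{proof}

\begin{theorem}\label{sharp}
For every positive integer $d$ with $4\nmid d$, there are a finite metabelian group $G$ and a finite $G$-set $X$ such that
\[ e_X(\RQ)=e_X(\cA_{\RQ})=d,\qquad e_X(SW)=d^2. \]
The group $G$ has a Brauer relation whose image in $SW(G)$ has order divisible by $d$.
\end{theorem}

\begin{proof}
Write $d$ as a product of powers $q$ of distinct primes. For each $q$, let $(G_q,X_q)$ be the pair constructed above. The map $\Phi\Psi$ vanishes on $I_{X_q}(SW)$ and sends $1$ to $1\in\bZ/q^2$. So $q^2\mid e_{X_q}(SW)$.

Put $G=\prod G_q$ and $X=\prod X_q$. As a $G_q$-set, $X$ is a union of copies of $X_q$. Restriction to $G_q$ therefore gives $q^2\mid e_X(SW)$ for each $q$. Multiplying the relations of Lemma \ref{upper} gives $e_X(\cA_{\RQ})\mid d$. Together with Swan's bound, this yields
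\[ d^2\mid e_X(SW)\mid e_X(\RQ)^2\mid e_X(\cA_{\RQ})^2\mid d^2, \]
so equality holds throughout.

Finally, choose $Y\in I_X(\cA)$ such that $\Theta=d-Y$ is a Brauer relation. Its image in $SW(G)$ has finite order $m$ by (S1). Then $md\in I_X(SW)$, so $d\mid m$.
\end{proof}

\end{document}
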